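\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Ga}{\Gamma}
\newcommand{\OG}{\mathcal{OG}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\title[Quasiprimitive oriented graphs of arbitrary valency]
{Finite edge-transitive oriented graphs of arbitrary valency: the socle of a quasiprimitive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ act quasiprimitively on the vertices and transitively on the edges of a finite connected oriented graph of valency $2d$, and write $\soc(G)=T^k$ with $T$ simple. Al-bar, Al-kenani, Muthana, Praeger and Spiga proved that $k\le2$ when $d=2$. We show that $k$ is unbounded for every composite $d$. For a prime $d=p$ we prove that $k\le p!$, which is best possible, unless the local group is a projective linear group of dimension at least three. In that case, which can occur only for a set of primes of density zero, we prove the bound for the part of $k$ coprime to the characteristic. These bounds follow from a theorem on the index of an arbitrary vertex-transitive normal subgroup.
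\end{abstract}

\maketitle

\section{Introduction}

Al-bar, Al-kenani, Muthana, Praeger and Spiga~\cite{AAMPS} proposed studying edge-transitive oriented graphs through their normal quotients. Their main theorem says that, in valency four, the socle of a quasiprimitive group has at most two simple direct factors. We ask what becomes of this bound in other valencies. The answer depends on whether the out-valency is prime.

\subsection*{Oriented graphs.}
All graphs and groups are finite. As in~\cite{AAMPS}, let $\OG(2d)$ denote the family of pairs $(\Ga,G)$ such that $\Ga$ is a connected graph of valency $2d$, and $G\le\Aut(\Ga)$ is transitive on vertices and on edges and preserves an orientation of the edges. We fix such an orientation, and assume throughout that $d\ge2$. A vertex $x$ has a set $\Ga^+(x)$ of $d$ out-neighbours and a set $\Ga^-(x)$ of $d$ in-neighbours. The transitive group induced by $G_x$ on $\Ga^+(x)$ is the \emph{local group}. An \emph{$s$-arc} is a sequence $(x_0,\dots,x_s)$ with $x_{i+1}\in\Ga^+(x_i)$ for each $i<s$.

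Let $p$ be a prime. We call a pair in $\OG(2p)$ \emph{projective, of characteristic $r$}, if its local group has socle $\PSL_e(q)$ acting on projective points or hyperplanes, where $e\ge3$ and $q$ is a power of the prime $r$. This requires
\begin{equation}\label{eq:proj}
p=(q^e-1)/(q-1),\qquad e\ge3 .
\end{equation}
The first such primes are $7,13,31,73,127$, and there are only $O(\sqrt N)$ of them below $N$.

\subsection*{Quasiprimitive pairs.}
A pair $(\Ga,G)$ is \emph{quasiprimitive} if every nontrivial normal subgroup of $G$ is vertex-transitive. The socle of $G$ is then $T^k$ for a simple group $T$, by~\cite{Pr}. For $d=2$ we have $k\le2$ by \cite[Theorem~1.3]{AAMPS}.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and consider quasiprimitive pairs $(\Ga,G)\in\OG(2d)$ with $\soc(G)=T^k$, where $T$ is simple.
\begin{enumerate}
\item[(a)] If $d=p$ is prime and the pair is not projective, then $k\le p!$.
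\item[(b)] If $d=p$ is prime and the pair is projective of characteristic $r$, then the $r'$-part of $k$ is at most $p!$.
\item[(c)] For every $d$ there are infinitely many pairs with $k=d!$.
\item[(d)] If $d$ is composite, then $k$ is unbounded. More precisely, let $b$ divide $d$, with $1<b<d$, and let $k$ divide a power of $b$. Then there is a pair with socle $\Alt(n)^k$ for every sufficiently large prime $n$.
\end{enumerate}
\end{theorem}

Thus the supremum of $k$ is determined for every $d$ other than the primes~\eqref{eq:proj}; see Table~\ref{tbl}. For example, it is $6$ in valency six, infinite in valency eight, and $120$ in valency ten.

\begin{table}[ht]
\begin{tabular}{ll}
\hline
Out-valency $d$ & Supremum of $k$\\ \hline
composite & $\infty$\\
prime, not as in \eqref{eq:proj} & $d!$\\
prime as in \eqref{eq:proj} & $d!$ for non-projective pairs; open for projective pairs\\ \hline
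\end{tabular}
\medskip
\caption{Simple direct factors of the socle in $\OG(2d)$}\label{tbl}
\end{table}

Parts (a) and (b) come from the following result, in which $G$ need not be quasiprimitive.

\begin{theorem}\label{thm:index}
Let $p$ be a prime, let $(\Ga,G)\in\OG(2p)$, and let $N$ be a vertex-transitive normal subgroup of $G$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $N$ is regular on the $s$-arcs for some $s\ge0$, and $G/N$ is isomorphic to a transitive subgroup of $\Sym(p)$.
\item[(b)] $|G:N|<p!$.
\item[(c)] The pair is projective, of characteristic $r$ say, and $G/N$ has a normal $r$-subgroup of index at most $(p-1)!$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) The stabiliser $G_x$ is not bounded in terms of $p$, even for quasiprimitive pairs in $\OG(4)$; see \cite[Construction~5.3]{AAMPS}. So Theorem~\ref{thm:index} cannot be proved by bounding $|G_x|$.

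(ii) For $p=2$ the theorem says that either $N=G$, or $|G:N|=2$ and $N$ is regular on $s$-arcs. In particular, a pair in case~(c) of \cite[Theorem~1.3]{AAMPS}, where the socle is $T^2$ and is not regular, has an iterated line graph which is one of the Cayley graphs in case~(b) of that theorem.

(iii) The proofs for prime $d$ use the list of transitive groups of prime degree, and through it the classification of the finite simple groups.
\end{remark}

The statement one would like is that $k\le p!$ for \emph{all} primes $p$, so that $k$ is bounded exactly when $d$ is prime. We have not proved this. What is missing is a bound on the $r$-part of $k$ for projective pairs.

\begin{problem}\label{prob}
Decide whether $|G:N|\le p!$ also holds in case~(c) of Theorem~\ref{thm:index}.
\end{problem}

\section{Brief comments on earlier work}

\subsection{Socles and normal subgroups}
The programme of~\cite{AAMPS} for $\OG(4)$ was continued by Poznanovi\'c and Praeger. They showed that $k\in\{1,2,4,8\}$ for biquasiprimitive pairs~\cite{PP1}, and described the basic pairs with a cyclic normal quotient~\cite{PP2}. The closest result we know in higher valency is due to Liao, Li and Lu~\cite{LLL}. For valency $2p$ and an \emph{odd} number of vertices, they proved that a quasiprimitive group is almost simple, or is affine with $k\le p$. They also noted that, for any pair in $\OG(2p)$, a vertex-transitive normal subgroup is either regular or edge-transitive. We apply that observation to iterated line graphs in Lemma~\ref{lem:reduce}; compare also~\cite{GX}.

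For a vertex-transitive normal subgroup $N$, Praeger, Spiga and Verret~\cite{PSV} bounded $|G_x|$ in terms of the valency and $|N_x|$. Theorem~\ref{thm:index} needs no bound on $|N_x|$. In the other direction, Barbieri and Spiga~\cite{BS} showed that the number of generators of an arc-transitive group is not bounded in terms of the valency.

\subsection{Vertex stabilisers}
Line graphs were used to study stabilisers of oriented graphs by Maru\v{s}i\v{c} and Nedela~\cite{MN} and by Poto\v{c}nik and Verret~\cite{PV}. Our Lemma~\ref{lem:tw} is an oriented version of the Thompson--Wielandt argument (see~\cite{vB}). The use of the Thompson subgroup in Lemma~\ref{lem:soluble} goes back, for undirected graphs, to Weiss~\cite{We}. Projective local groups are also the hardest case for undirected graphs of prime valency, where they were handled by Trofimov in a long series of papers summarised in~\cite{Tr}. His theorem assumes an automorphism reversing an edge, so it does not apply to Problem~\ref{prob}.

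\section{Line graphs and vertex-transitive normal subgroups}

Let $(\Ga,G)\in\OG(2d)$. Since in- and out-valencies agree, any vertex can be reached from any other along an oriented path. The \emph{line graph} $\Ga_1$ has the $1$-arcs as vertices, with an edge oriented from $(w,x)$ to $(x,y)$ for each $2$-arc $(w,x,y)$. Set $\Ga_0=\Ga$ and $\Ga_{j+1}=(\Ga_j)_1$. The $i$-arcs of $\Ga_j$ correspond to the $(i+j)$-arcs of $\Ga$. Each $\Ga_j$ is a connected oriented graph of valency $2d$ on which $G$ acts faithfully. So $(\Ga_j,G)\in\OG(2d)$ whenever $G$ is transitive on the $(j+1)$-arcs of $\Ga$.

\begin{lemma}\label{lem:regular}
Let $N$ be a vertex-transitive normal subgroup of $G$ such that $N_x$ fixes $\Ga^+(x)$ pointwise. Then $N$ is regular, and $G/N\cong G_x$ acts faithfully on $\Ga^+(x)$.
\end{lemma}

\begin{proof}
We have $N_v\le N_w$ for every $1$-arc $(v,w)$, so $N_x=1$. The $d$ elements of $N$ that map $x$ into $\Ga^+(x)$ generate $N$, by connectivity. An element of $G_x$ fixing $\Ga^+(x)$ pointwise centralises each of them, and therefore fixes every vertex.
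\end{proof}

We often use the fact that a transitive group of prime degree is primitive. By Burnside's theorem it has a unique minimal normal subgroup, which is simple and transitive.

\begin{lemma}\label{lem:reduce}
Let $p,\Ga,G,N$ be as in Theorem~$\ref{thm:index}$, and suppose that case \textup{(a)} of that theorem fails. Then there is $j\ge0$ such that $N$ is transitive on the $1$-arcs of $\Ga_j$, while $G$ is not transitive on the $2$-arcs of $\Ga_j$. Moreover the local groups of $(\Ga,G)$ and $(\Ga_j,G)$ have the same socle.
\end{lemma}

\begin{proof}
Let $s$ be the largest integer such that $N$ is transitive on $s$-arcs. Suppose that $G$ is transitive on $(s+1)$-arcs. Then $(\Ga_s,G)\in\OG(2p)$, and for a vertex $v$ of $\Ga_s$ the normal subgroup $N_v$ of $G_v$ is intransitive on $\Ga_s^+(v)$. By primitivity it fixes this set pointwise, and Lemma~\ref{lem:regular} gives case~(a). So $G$ is not transitive on $(s+1)$-arcs. Hence $s\ge1$, and we take $j=s-1$.

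For the last assertion it suffices, by induction, to compare $\Ga$ with $\Ga_1$ when $G$ is transitive on $2$-arcs. The local group of $\Ga_1$ at $(w,x)$ is the group induced by $G_{wx}$ on $\Ga^+(x)$. Some $p$-element of $G_{wx}$ induces a $p$-cycle on $\Ga^+(x)$. As it fixes $w$, this element lies in the kernel of $G_x$ on $\Ga^-(x)$. That kernel is normal in $G_x$ and is contained in $G_{wx}$. So the local group of $\Ga_1$ is a subgroup of that of $\Ga$ containing its socle, and the two socles agree.
\end{proof}

Our bounds on $|G:N|$ all come from the next lemma. When $D=1$ it rests on the familiar fact that $u\mapsto u^{-1}u^g$ is injective if $g$ has no nontrivial fixed points.

\begin{lemma}\label{lem:count}
Let $N$ be a normal subgroup of a finite group $G$, let $g\in N$, and let $X,Y\le G$ with $\langle X,X^g\rangle\le Y$. Let $D$ be the largest subgroup of $X$ normalised by $g$. If $D\le N$, then $|YN:N|\le|Y:X|$.
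\end{lemma}

\begin{proof}
Let $U$ be a set of representatives for the cosets $Du$ in $X$. For $u\in U$ and $\delta\in D$, the element $u^{-1}\delta u^g$ lies in $Y\cap N$, because $g,\delta\in N$. We claim that these $|X|$ elements are distinct.

Suppose that $u^{-1}\delta u^g=v^{-1}\varepsilon v^g$ with $v\in U$ and $\varepsilon\in D$, and put $w=vu^{-1}$. Then $w^g=\varepsilon^{-1}w\delta$, so $g$ normalises the subgroup $\langle D,w\rangle$ of $X$. Hence $w\in D$, which gives $u=v$ and $\delta=\varepsilon$. Thus $|Y\cap N|\ge|X|$, as required.
\end{proof}

\section{Cayley graphs in $\OG(2d)$}

In this section and the next, $T=\Alt(n)$ with $n\ge7$, so that $\Aut(T)=\Sym(n)$. For a group $K$ we use the regular wreath product $\Sym(n)\wr K$. Its base group consists of the functions $w\colon K\to\Sym(n)$. The element $\tau_\kappa$ of the top group corresponding to $\kappa\in K$ acts by $w^{\tau_\kappa}(c)=w(c\kappa^{-1})$. If $T^K\le G\le\Sym(n)\wr K$ and $G$ contains the top group, then $T^K$ is a minimal normal subgroup of $G$ with trivial centraliser. It is therefore the only one.

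\begin{lemma}\label{lem:gen}
Let $W\le\Sym(n)^K$, and suppose that the projection of $W$ to each coordinate contains $T$. Then either $T^K\le W$, or there are distinct $c,c'\in K$ and $\sigma\in\Sym(n)$ such that $w(c')=w(c)^\sigma$ for all $w\in W$.
\end{lemma}

\begin{proof}
The derived subgroup $W'$ is a subdirect subgroup of $T^K$, so it is a direct product of diagonal subgroups \cite[p.~328]{Sc}. If $W'\ne T^K$, there are therefore $c\ne c'$ and $\sigma$ with $w(c')=w(c)^\sigma$ for all $w\in W'$. Each $w\in W$ normalises $W'$. Hence $w(c')$ and $w(c)^\sigma$ induce the same automorphism of $T$, and so are equal.
\end{proof}

The following extends \cite[Construction~4.7]{AAMPS}.

\begin{construction}\label{con:cay}
Let $n\ge2d+3$ be odd. Put $t_i=(1,2,\dots,2i+1)$ for $1\le i<d$, and $t_d=(1,2,\dots,n)$. Let $K=\Sym(d)$, $N=T^K$ and $G=T\wr K$. Define $s_1,\dots,s_d\in N$ by $s_i(c)=t_{j}$, where $j^c=i$. Let $\Ga$ have vertex set $N$, with an edge oriented from $v$ to $s_iv$ for all $v\in N$ and all $i$.
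\end{construction}

\begin{lemma}\label{lem:cay}
The pair $(\Ga,G)$ in Construction~$\ref{con:cay}$ lies in $\OG(2d)$ and is quasiprimitive, with socle $T^{d!}$.
\end{lemma}

\begin{proof}
The $t_i$ have distinct odd orders, and $\langle t_1,t_d\rangle=T$. So no automorphism of $T$ permutes them nontrivially, and $\langle s_1,\dots,s_d\rangle=N$ by Lemma~\ref{lem:gen}. Hence $\Ga$ is connected. Evaluation at $c=1$ shows that the $2d$ elements $s_i^{\pm1}$ are distinct, so $\Ga$ is an oriented graph of valency $2d$.

Let $N$ act by right multiplication and the top group by conjugation. Since $s_i^{\tau_\kappa}=s_{i^\kappa}$, this gives a faithful action of $G$ that is transitive on oriented edges. The unique minimal normal subgroup $N$ is vertex-transitive.
\end{proof}

\section{Coset graphs in $\OG(2d)$ for composite $d$}

For $H\le G$ and $u\in G$, the graph $\mathrm{Cos}(G,H,u)$ has the right cosets of $H$ as vertices, with an edge oriented from $Hv$ to $Hw$ when $wv^{-1}\in HuH$. As recalled in \cite[Section~5]{AAMPS}, it forms with $G$ a pair in $\OG(2d)$ provided that
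\begin{equation}\label{eq:coset}
H\text{ is core-free},\quad u^{-1}\notin HuH,\quad |H:H\cap H^u|=d,\quad \langle H,u\rangle=G.
\end{equation}
Our construction combines the ideas of Constructions~5.3 and~5.5 of~\cite{AAMPS}. The new ingredient is the element $t$ below, which allows the top group to be large.

\begin{construction}\label{con:cos}
Let $d=ab$ with $a,b\ge2$, let $m$ be a multiple of $a$, and let $n>2bm$ be a prime. In $\Sym(n)$ put
\begin{align*}
c_i&=(i,\,i+m,\,\dots,\,i+(b-1)m)\qquad(1\le i\le m),\\
t&=(1,\dots,a)(a+1,\dots,2a)\cdots(bm-a+1,\dots,bm),\\
g&=(1,2,\dots,n).
\end{align*}
Let $H_0=\langle c_1,\dots,c_m,t\rangle$, and let $K$ be any subgroup of the abelian group
\[
K^*=\Alt(n)\cap\langle c_i\mid i\not\equiv1\ (\mathrm{mod}\ a)\rangle .
\]
In $\Sym(n)\wr K$, write $\bar h$ for the constant function with value $h$, and define $u\in T^K$ by $u(c)=gc$. Set
\[
H=\{\bar h\tau_\kappa\mid h\in H_0,\ \kappa\in K\}\cong H_0\times K,\qquad G=\langle H,u\rangle,\qquad \Ga=\mathrm{Cos}(G,H,u).
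\]
\end{construction}

\begin{lemma}\label{lem:cos}
The pair $(\Ga,G)$ in Construction~$\ref{con:cos}$ lies in $\OG(2d)$ and is quasiprimitive, with socle $T^{|K|}$.
\end{lemma}

\begin{proof}
We begin with $H_0$ and $g$. The $c_i$ have disjoint supports $\Delta_i$, and $t$ permutes the $c_i$ in cycles of length $a$. So $H_0$ is soluble of order $ab^m$. The stabiliser in $H_0$ of the point $1$ is the abelian group $B=\langle c_2,\dots,c_m\rangle$, which has index $d$ and contains $K$. Now $H_0^g$ fixes $n^g=1$, and $c_i^g=c_{i+1}$ for $i<m$. Hence $H_0\cap H_0^g=B$. Also every element of $H_0gH_0$ maps $bm+1$ to $bm+2$, so $g^{-1}\notin H_0gH_0$.

The supports of $c_1$ and its conjugate by $g^{(b-1)m}$ share exactly one point, so the commutator of these two elements is a $3$-cycle. As $n$ is prime, $\langle H_0,g\rangle$ is primitive, and so it contains $T$ by Jordan's theorem.

Next we show that $T^K\le G$. Let $W$ be generated by $u$ and the $\bar h$ with $h\in H_0$. Its projection to the coordinate $c$ is $\langle H_0,gc\rangle\ge T$. If $T^K\not\le W$, then Lemma~\ref{lem:gen} gives $c\ne c'$ in $K$ and an element $\sigma$ centralising $H_0$ with $(gc)^\sigma=gc'$. Since $c\in H_0$, this says that $g\sigma=\sigma g\kappa$, where $\kappa=c'c^{-1}\ne1$.

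As $\sigma$ centralises each $c_i$, it fixes each $\Delta_i$ setwise. Let $i\le m$ with $i\not\equiv1\pmod a$. On $\Delta_{i-1}$ both $g$ and $t$ act as $z\mapsto z+1$. So for $z\in\Delta_{i-1}$ we have
\[
z^{\sigma g}=z^{\sigma t}=z^{t\sigma}=z^{g\sigma}=(z^{\sigma g})^\kappa .
\]
Thus $\kappa$ fixes $\Delta_i$ pointwise for every such $i$. Since $\kappa\in K^*$, this forces $\kappa=1$, a contradiction. Hence $T^K\le G$.

It follows that $T^K$ is the unique minimal normal subgroup of $G$, and that $G=T^KH$ because $u\in T^K$. So $T^K$ is vertex-transitive, and the soluble group $H$ is core-free.

Two conditions of~\eqref{eq:coset} remain. The base component of any element of $HuH$ takes all its values in $H_0gH_0$, whereas $u^{-1}(1)=g^{-1}$. So $u^{-1}\notin HuH$. Finally,
\[
(\bar h\tau_\kappa)^u=w\tau_\kappa,\qquad\text{where } w(c)=c^{-1}h^gc\kappa .
\]
If this element lies in $H$, then evaluation at $c=1$ gives $h^g\in H_0\cap H_0^g=B$. Conversely, if $h^g\in B$, then $w$ is the constant function with value $h^g\kappa\in H_0$. Thus $|H\cap H^u|=|B||K|$, and $|H:H\cap H^u|=d$.
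\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:index}}

We use the following standard facts from \cite[Chapters~6 and~8]{KS}.
\begin{itemize}
\item A component of a group either lies in a given normal subgroup or centralises it.
\item The generalised Fitting subgroup $F^*(X)=E(X)F(X)$ contains its centraliser in $X$.
\item If a $p$-group $P$ acts on a $p'$-group $X$, then $X=[X,P]C_X(P)$ and $[X,P,P]=[X,P]$.
\end{itemize}
We also need two deeper results. The first is the list of transitive groups of prime degree; see \cite[Section~3.5]{DM}.

\begin{theorem}\label{thm:list}
A transitive group $L$ of prime degree $p$ is a subgroup of $\AGL_1(p)$; or is $\Alt(p)$ or $\Sym(p)$; or is $\PSL_2(11)$, $M_{11}$ or $M_{23}$, of degree $11$, $11$ or $23$ respectively; or satisfies $\PSL_e(q)\le L\le\PGaL_e(q)$, acting on $p=(q^e-1)/(q-1)$ points or hyperplanes, with $e\ge2$.
\end{theorem}

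The second is Baumann's pushing-up theorem~\cite{Ba}, in the form given by Stellmacher \cite[Theorem~1]{St}.

\begin{theorem}\label{thm:baumann}
Let $X$ be a finite group and $Q=O_2(X)$. Suppose that $C_X(Q)\le Q$ and $X/Q\cong\SL_2(q)$, where $q=2^f\ge2$, and that no nontrivial characteristic subgroup of a Sylow $2$-subgroup of $X$ is normal in $X$. Then $V=[Q,O^2(X)]$ lies in $Z(Q)$, and $V/(V\cap Z(X))$ is a natural $\SL_2(q)$-module, of order $q^2$.
\end{theorem}

\subsection{The vertex stabiliser}
By Lemma~\ref{lem:reduce}, in proving Theorem~\ref{thm:index} we may assume the following, and we do so until the end of Subsection~\ref{sub:local}:
\begin{quote}
$(\Ga,G)\in\OG(2p)$, the normal subgroup $N$ is transitive on $1$-arcs, and $G$ is not transitive on $2$-arcs.
\end{quote}
Fix a $1$-arc $(x,y)$ and an element $g\in N$ with $x^g=y$. Put $H=G_x$ and $A=G_{xy}$, so that $G=AN$. Let $M$ be the kernel of $H$ on $\Ga^+(x)$, and let $P$ be any Sylow $p$-subgroup of $H$. The local group is $L=H/M$. Its point stabiliser $L_0=A/M$ has order at most $(p-1)!$.

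\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] $|A|$ is coprime to $p$, and $P$ has order $p$ and is transitive on both $\Ga^+(x)$ and $\Ga^-(x)$.
\item[(b)] $M$ is also the kernel of $H$ on $\Ga^-(x)$, and both $M$ and $M^g$ are normal subgroups of $A$.
\item[(c)] Every normal subgroup of $H$ not contained in $M$ contains $P$.
\item[(d)] A subgroup of $H$ normalised by both $P$ and $g$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabiliser of a $1$-arc $(v,w)$ is intransitive on $\Ga^+(w)$. So a $p$-subgroup fixing $(v,w)$ fixes $\Ga^+(w)$ pointwise, and by induction along oriented paths it is trivial. This gives~(a).

The kernels of $H$ on $\Ga^+(x)$ and on $\Ga^-(x)$ are normal $p'$-subgroups. So each is intransitive, and hence trivial, on the other set. In particular the kernel $M^g$ at $y$ fixes $x$, and (b) follows. A subgroup as in~(c) is transitive on $\Ga^+(x)$, so has order divisible by $p$; being normal, it contains $P$.

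The orbit of $x$ under $\langle P,g\rangle$ contains $x^g\in\Ga^+(x)$ and $x^{g^{-1}}\in\Ga^-(x)$. By~(a) it contains every neighbour of $x$, so by connectivity $\langle P,g\rangle$ is vertex-transitive. A subgroup of $H$ normalised by this group fixes every vertex, proving~(d).
\end{proof}

\begin{lemma}\label{lem:cent}
$|G:N|\le|L_0|\,|M:C_M(P)|$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:count} with $X=C_M(P)$ and $Y=A$. The subgroup $D$ of that lemma is trivial, by Lemma~\ref{lem:basic}(d).
\end{proof}

If $[M,P]=1$, we obtain $|G:N|\le(p-1)!$, and Theorem~\ref{thm:index}(b) holds. \emph{From now on we assume that $[M,P]\ne1$.} Let $D=\bigcap_{i\ge0}M^{g^i}$, the largest subgroup of $M$ normalised by $g$.

\begin{lemma}\label{lem:tw}
There is a prime $r$ such that $Q=O_r(M)$ and $S=O_r(A)$ satisfy:
\begin{enumerate}
\item[(a)] $C_H(Q)\le Q$, $S\not\le M$ and $[M,P]\le Q$;
\item[(b)] $D\le Q$;
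\item[(c)] $SN\trianglelefteq G$ and $|G:SN|\le|L_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(c) we have $C_H(M)\le M$. So every component of $A$ lies in $M$, and $E(A)=E(M)$. As $M^g\trianglelefteq A$, we have $E(M)^g\le E(A)=E(M)$, and Lemma~\ref{lem:basic}(d) gives $E(M)=1$. The same argument shows that, for any prime $\ell$,
\begin{equation}\label{eq:ell}
O_\ell(A)\le M\quad\Longrightarrow\quad O_\ell(M)=1 .
\end{equation}

Now $F^*(M)=F(M)$. If $P$ centralised $F(M)$, we would have $[M,P]\le C_M(F(M))\le F(M)$, and so $[M,P]=[M,P,P]=1$. Hence there is a prime $r$ such that $P$ does not centralise $Q=O_r(M)$. Then $C_H(Q)\le M$ by Lemma~\ref{lem:basic}(c). For $\ell\ne r$ the group $O_\ell(A)$ centralises $Q$, so $O_\ell(M)=1$ by~\eqref{eq:ell}. Thus $F^*(M)=Q$ and $C_H(Q)\le Q$.

Since $Q\ne1$, \eqref{eq:ell} also gives $S\not\le M$. We have $[S,M]\le S\cap M=Q$, so the normal subgroup $C_H(M/Q)$ of $H$ contains $S$. By Lemma~\ref{lem:basic}(c) it contains $P$. This proves~(a).

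Each $M^{g^i}$ normalises $M^{g^{i+1}}$, by Lemma~\ref{lem:basic}(b). So the series $M\ge M\cap M^g\ge M\cap M^g\cap M^{g^2}\ge\cdots$ shows that $D$ is subnormal in $M$. In particular $D$ is subnormal in $DQ$, with index a power of $r$, and therefore $O^r(D)=O^r(DQ)$. By~(a), $P$ normalises $DQ$. Hence $O^r(D)$ is normalised by $P$ and $g$, and is trivial. So $D$ is a subnormal $r$-subgroup of $M$, proving~(b).

Finally $SN$ is normal in $G=AN$, and $D\le SN$. Lemma~\ref{lem:count}, applied to the normal subgroup $SN$ with $X=M$ and $Y=A$, gives~(c).
\end{proof}

\subsection{The local group}\label{sub:local}
By Lemma~\ref{lem:tw}(a), $S/Q\cong SM/M$ is a nontrivial normal $r$-subgroup of $L_0$. In particular $p\ge3$. The groups $\Alt(p-1)$ and $\Sym(p-1)$ for $p\ge7$, and $\Alt(5)$, $M_{10}$ and $M_{22}$, have no such subgroup. The groups $\Sym(3)$, $\Alt(5)$ and $\Sym(5)$ belong to the last family in Theorem~\ref{thm:list}, with $e=2$. In that family the unipotent radical of $L_0$ is normal and self-centralising, so $r$ must be the characteristic.

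If $e\ge3$, then Lemma~\ref{lem:tw}(c) gives Theorem~\ref{thm:index}(c). We are left with two cases:
\begin{enumerate}
\item[(I)] $p\ge5$, $L\le\AGL_1(p)$, and $r$ divides $p-1$;
\item[(II)] $p=q+1$ with $q=2^f\ge2$, $\SL_2(q)\le L\le\PGaL_2(q)$, and $r=2$.
\end{enumerate}

In both cases $L$ has a single conjugacy class of subgroups of index $p$. The group $A^{g^{-1}}$ is the stabiliser in $H$ of an in-neighbour of $x$, so it contains $M$ and has index $p$ in $H$. As $H=AP$, it follows that $A^{g^{-1}}=A^h$ for some $h\in P$. Also $P\le N_x$, by Lemma~\ref{lem:basic}(c). Replacing $g$ by $hg$, \emph{we may assume that $g$ normalises $A$}. We take $D$ to be defined by this new $g$; the groups $Q$ and $S$ are unchanged.

Now $g$ normalises $S$, so by Lemma~\ref{lem:basic}(d),
\begin{equation}\label{eq:push}
\text{no nontrivial characteristic subgroup of $S$ is normalised by $P$.}
\end{equation}
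In the next two proofs $h$ denotes a generator of $P$.

\begin{lemma}\label{lem:soluble}
Case \textup{(I)} does not occur.
\end{lemma}

\begin{proof}
Let $Z=\Omega_1(Z(Q))$. Since $C_H(Q)\le Q$, the group $Z$ contains $\Omega_1(Z(S))$. So by~\eqref{eq:push}, $P$ acts nontrivially on $Z$, and hence so does every subgroup of order $p$ in $H$.

Let $J$ be generated by the elementary abelian subgroups of largest order in $S$. If $J\le Q$, then $J$ is characteristic in $Q$ as well as in $S$, contrary to~\eqref{eq:push}. So one of these subgroups, say $E$, is not contained in $Q$. As $S/Q$ is cyclic, $|E:E\cap Q|=r$. The group $(E\cap Q)Z$ is elementary abelian, so has order at most $|E|$. Therefore $|Z:Z\cap E|\le r$.

Take $z\in E\setminus Q$. Then $z\notin M$, and $z^{-1}z^h$ induces a nontrivial translation in $L$. So $\langle z,z^h\rangle$ has a subgroup $P_1$ of order $p$. This subgroup centralises $Z\cap E\cap E^h$, so $Z/C_Z(P_1)$ has order $r$ or $r^2$. Since $P_1$ acts on this quotient without nontrivial fixed points, $p$ divides $r^2-1$. As $r<p$, we get $p=r+1=3$, a contradiction.
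\end{proof}

\begin{lemma}\label{lem:sl2}
In case \textup{(II)} we have $|G:N|\le q^2(q-1)f<p!$.
\end{lemma}

\begin{proof}
Here $|L_0|\le q(q-1)f$. The only nontrivial normal $2$-subgroup of $L_0$ is a Sylow $2$-subgroup of $\SL_2(q)$. So $|S:Q|=q$, and $S/Q$ is a minimal normal subgroup of $A/Q$.

Let $R$ be the normal closure of $P$ in $H$, and put $H_1=RS$. The image of $H_1$ in $L$ is $\SL_2(q)$. Both $R$ and $S$ centralise $M/Q$, and $O_2(M/Q)=1$. So $H_1/Q$ is a central extension of $\SL_2(q)$ by a group of order coprime to $2p$. The Schur multiplier and the abelianisation of $\SL_2(q)$ have order at most $2$, so this extension is a direct product. Since $H_1$ is generated by $2$-elements and $p$-elements, we conclude that $H_1/Q\cong\SL_2(q)$. Thus $S$ is a Sylow $2$-subgroup of $H_1$, $Q=O_2(H_1)$ and $R=O^2(H_1)$.

By~\eqref{eq:push} and Lemma~\ref{lem:tw}(a), Theorem~\ref{thm:baumann} applies to $H_1$. Put $V=[Q,R]$, a normal subgroup of $H$ contained in $Z(Q)$. A subgroup $P_1$ of order $p$ in $H_1$ satisfies $Q=VC_Q(P_1)$, and has no nonzero fixed point on the natural module. Hence
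\begin{equation}\label{eq:q2}
|Q:C_Q(P_1)|=q^2 .
\end{equation}

Suppose that $\langle V^{g^i}\mid i\ge0\rangle$ lies in $Q$. As it contains $V\ge[Q,P]$, it is normalised by $P$ as well as by $g$, contrary to Lemma~\ref{lem:basic}(d). So $W=V^{g^j}\not\le Q$ for some $j$. Since $g$ normalises $A$ and $S$, the group $W$ is normal in $A$ and lies in $S$. Therefore $WQ=S$.

Put $Q_0=Q\cap Q^{g^j}$. Then $W$ centralises $Q_0$, and $|Q:Q_0|\le|S:Q^{g^j}|=q$. Two distinct Sylow $2$-subgroups generate $\SL_2(q)$, so $\langle W,W^h\rangle Q=H_1$. Choose a subgroup $P_1$ of order $p$ in $\langle W,W^h\rangle$. It centralises $Q_0\cap Q_0^h$, whose index in $Q$ is at most $|Q:Q_0|^2\le q^2$. Comparing with~\eqref{eq:q2}, we find that
\[
C_Q(P_1)=Q_0\cap Q_0^h\qquad\text{and}\qquad|Q_0:C_Q(P_1)|=q .
\]

By Lemma~\ref{lem:tw}(b) we have $D=D^{g^j}\le Q_0$, so $|D:C_D(P_1)|\le q$. Lemma~\ref{lem:basic}(d) holds for the Sylow subgroup $P_1$, so $g$ normalises no nontrivial subgroup of $C_D(P_1)$. Lemma~\ref{lem:count}, with $X=C_D(P_1)$ and $Y=D$, now gives $|DN:N|\le q$.

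As $g$ normalises $A$, we have $D\trianglelefteq A$, and so $DN\trianglelefteq G$. Lemma~\ref{lem:count}, applied to $DN$ with $X=M$ and $Y=A$, gives $|G:DN|\le|L_0|$. Hence $|G:N|\le q^2(q-1)f$. This is less than $(q+1)!$ because $f\le(q-2)!$.
\end{proof}

This completes the proof of Theorem~\ref{thm:index}. We note that, by Lemma~\ref{lem:cent}, a bound on $|M:C_M(P)|$ in terms of $p$ for projective pairs would make $k$ bounded for every prime $p$.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $d=p$ be prime, and let $N$ be a minimal normal subgroup of $G$. Then $N$ is vertex-transitive. By \cite[Theorem~1]{Pr}, either $N=\soc(G)$, or $\soc(G)=N\times N_1$ where $N\cong N_1$ are nonabelian and regular.

In the latter case $N_1$ embeds in $G/N$, which has order at most $p!$ by Lemma~\ref{lem:regular}. So $k\le|T|^{k/2}\le p!$. If $N=\soc(G)$ is abelian, then it is regular and is generated by $p$ elements, so $k\le p$. If $N=\soc(G)$ is nonabelian, then $G/N$ permutes its $k$ simple direct factors transitively, so $k$ divides $|G:N|$. Parts (a) and (b) now follow from Theorem~\ref{thm:index}.

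Part (c) is Lemma~\ref{lem:cay}. For part (d), use Construction~\ref{con:cos} with $a=d/b$. The abelian group $K^*$ has order divisible by $b^{\,m-m/a-1}$. So for large enough $m$ it has a subgroup $K$ of order $k$, and Lemma~\ref{lem:cos} provides the required pair for every prime $n>2bm$.\qed

\begin{thebibliography}{99}

\bibitem{AAMPS} J. A. Al-bar, A. N. Al-kenani, N. M. Muthana, C. E. Praeger and P. Spiga, Finite edge-transitive oriented graphs of valency four: a global approach, \emph{Electron. J. Combin.} 23 (2016), P1.10; arXiv:1507.02170.

\bibitem{BS} M. Barbieri and P. Spiga, On the number of generators of groups acting arc-transitively on graphs, arXiv:2405.13603.

\bibitem{Ba} B. Baumann, \"Uber endliche Gruppen mit einer zu $L_2(2^n)$ isomorphen Faktorgruppe, \emph{Proc. Amer. Math. Soc.} 74 (1979), 215--222.

\bibitem{vB} J. van Bon, Thompson--Wielandt-like theorems revisited, \emph{Bull. London Math. Soc.} 35 (2003), 30--36.

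\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{GX} M. Giudici and B. Xia, Vertex-quasiprimitive $2$-arc-transitive digraphs, arXiv:1703.00666.

\bibitem{KS} H. Kurzweil and B. Stellmacher, \emph{The Theory of Finite Groups: An Introduction}, Springer, 2004.

\bibitem{LLL} H. C. Liao, J. J. Li and Z. P. Lu, On the automorphism groups of graphs with twice prime valency, arXiv:1910.04931.

\bibitem{MN} D. Maru\v{s}i\v{c} and R. Nedela, Partial line graph operator and half-arc-transitive group actions, \emph{Math. Slovaca} 51 (2001), 241--257.

\bibitem{PV} P. Poto\v{c}nik and G. Verret, On the vertex-stabiliser in arc-transitive digraphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 497--509.

\bibitem{PP1} N. Poznanovi\'c and C. E. Praeger, Four-valent oriented graphs of biquasiprimitive type, arXiv:1902.10853.

\bibitem{PP2} N. Poznanovi\'c and C. E. Praeger, Basic tetravalent oriented graphs with cyclic normal quotients, arXiv:2401.08907.

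\bibitem{Pr} C. E. Praeger, An O'Nan--Scott theorem for finite quasiprimitive permutation groups and an application to $2$-arc transitive graphs, \emph{J. London Math. Soc.} (2) 47 (1993), 227--239.

\bibitem{PSV} C. E. Praeger, P. Spiga and G. Verret, Bounding the size of a vertex-stabiliser in a finite vertex-transitive graph, arXiv:1102.1543.

\bibitem{Sc} L. L. Scott, Representations in characteristic $p$, in \emph{The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. 37, Amer. Math. Soc., 1980, 319--331.

\bibitem{St} B. Stellmacher, Pushing up, \emph{Arch. Math. (Basel)} 46 (1986), 8--17.

\bibitem{Tr} V. I. Trofimov, Vertex stabilizers of locally projective groups of automorphisms of graphs: a summary, in \emph{Groups, Combinatorics and Geometry (Durham, 2001)}, World Scientific, 2003, 313--326.

\bibitem{We} R. Weiss, An application of $p$-factorization methods to symmetric graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 85 (1979), 43--48.

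\end{thebibliography}

\end{document}
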